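\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\allowdisplaybreaks

\begin{document}

\title{Tight Incentive Ratios for Dynamic Max-Min Fairness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic max-min fairness divides a resource in each round by applying the leximin rule to the agents' cumulative allocations.
Unlike its one-shot counterpart, it can be manipulated.
Fikioris, Agarwal, and Tardos showed that the largest factor by which an agent can increase her utility lies between $\sqrt2$ and $3/2$, and that it is at most $2$ when agents have weights.
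We close both gaps.
With equal weights, the factor is exactly $\sqrt2$ for the basic mechanism.
If each agent is also guaranteed part of her fair share in every round, the worst case over all such guarantees is exactly $10/7$.
With arbitrary weights, the corresponding factors are the golden ratio and $\sqrt3$.
Our proofs rest on a description of how an advantage passes between agents over time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Max-min fairness, also known as the \emph{leximin} rule, is a standard way to divide processor time, memory, or bandwidth among the users of a shared system.
One reason for its popularity is that it is \emph{truthful}: when the resource is divided once, nobody benefits from misreporting her demand.

Demands vary over time, however, and dividing the resource afresh in every round can leave the agents with very unequal totals.
\emph{Dynamic max-min fairness (DMMF)} addresses this by applying the leximin rule to cumulative allocations, so that agents who have received little so far are served first \citep{FreemanZaCo18,FikiorisAgTa24}.
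The Karma allocator builds on the same principle \citep{VuppalapatiFiAg23}.
The mechanism has two standard parameters.
Agents may have different \emph{weights}, and each agent may be \emph{guaranteed} a fraction $\alpha\in[0,1]$ of her fair share in every round regardless of her history.

Taking history into account destroys truthfulness.
An agent who hides her demand today lets a competitor receive more, and thereby gains priority over that competitor later.
The strength of this incentive is measured by the \emph{incentive ratio}, the largest factor by which misreporting can increase an agent's utility.
\citet{FreemanZaCo18} gave an example with factor $10/9$.
\citet{FikiorisAgTa24} proved that for every $\alpha$, the ratio is between $\sqrt2$ and $3/2$ for equal weights and at most $2$ for arbitrary weights.
We are not aware of any later improvement.
What are the exact ratios, and do guarantees and weights actually affect them?

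\subsection{Our Results}

We determine the incentive ratio of DMMF without guarantees, as well as its worst case over all guarantees, for both equal and arbitrary weights.
Table~\ref{tab:results} lists the four values.
They are all different, so guarantees and weights each make the mechanism strictly more manipulable.

\begin{table}[ht]
\centering
\begin{tabular}{llcl}
\toprule
Weights & Guarantee & Previous bounds & Exact ratio\\
\midrule
Equal & $\alpha=0$ & $[\sqrt2,\,3/2]$ & $\sqrt2\approx1.414$\\
Equal & any $\alpha\ge1/3$ (the worst case) & $[\sqrt2,\,3/2]$ & $10/7\approx1.429$\\
Arbitrary & $\alpha=0$ & $[\sqrt2,\,2]$ & $\varphi=(1+\sqrt5)/2\approx1.618$\\
Arbitrary & $\alpha=1$ (the worst case) & $[\sqrt2,\,2]$ & $\sqrt3\approx1.732$\\
\bottomrule
\end{tabular}
\caption{The incentive ratio of DMMF. The previous bounds, including the matching lower bound in the first row, are due to \citet{FikiorisAgTa24}.}
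\label{tab:results}
\end{table}

One step of our analysis resembles the proof by \citet{BeiLuSu22} that leximin is truthful in cake sharing.
In their setting, blocking ensures that a manipulator enjoys no more than the mechanism credits her with.
The truthful and manipulated outcomes can then be tested against each other by \emph{$\varepsilon$-changes}, which are small steps from one outcome towards the other.
In Section~\ref{sec:moves}, we borrow the first observation to handle over-reporting, and we make a similar comparison, between pairs of agents, in every round of DMMF.
This comparison no longer excludes a gain, but it shows that any manipulation decomposes into four kinds of elementary moves.

In Section~\ref{sec:equal}, we prove the upper bounds for equal weights.
The main new ingredient is the notion of \emph{room}.
An agent can pass her advantage to the manipulator only while she is below the manipulator in the truthful outcome, and doing so uses up this distance.
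We capture the tradeoff between advantage and room by a family of invariants, one pair for each ordered list of agents.
In Section~\ref{sec:weighted}, we handle arbitrary weights using potential functions instead.
Finally, Section~\ref{sec:lower} presents the three new lower bounds.

\subsection{Related Work}

The closest work to ours is that of \citet{FikiorisAgTa24}, whose model we adopt.
Their proof of the bound $3/2$ compares pairs of agents across the two outcomes, bounds the total advantage of all agents, and observes that the manipulator must share this total with someone else.
We use all three ideas.
In particular, Lemma~\ref{lem:exchange}(b) and Lemma~\ref{lem:total} are versions of their lemmas, formulated so that over-reporting needs no separate treatment.
Our lower bounds follow the pattern of hiding, recovering, and collecting that appears in the earlier lower bounds \citep{FreemanZaCo18,FikiorisAgTa24}.
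Fikioris et al.\ also obtained tight results for multiple resources, which we do not consider.

One-shot leximin is truthful in a range of settings \citep{BogomolnaiaMo04,GhodsiZaHi11,KurokawaPrSh18}.
For public goods from which agents can be excluded, this was shown by \citet{AzizBoMo20}, who also argued by small perturbations, and was generalized by \citet{BeiLuSu22}.
Neither of the last two papers addresses repeated allocation.

The incentive ratio was introduced by \citet{ChenDeZh11} for Fisher markets.
It equals $3/2$ for the probabilistic serial rule \citep{WangWeZh20}, and \citet{BeiTaWu23} studied it for Nash welfare mechanisms.
Other work on history-dependent fairness includes that of \citet{AleksandrovAzGa15} on indivisible items and of \citet{ZahediFr26} on shared resource pools.

\section{Preliminaries}
\label{sec:prelim}

We write $u^+=\max\{u,0\}$.
There are $n\ge2$ agents $N=\{1,\dots,n\}$ with weights $w_i>0$ summing to $W$, and finitely many rounds.
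In each round, a supply $S>0$ of a divisible resource is available, and agent~$i$ has a \emph{demand} $d_i\ge0$ that may vary from round to round.
If she receives the amount $z_i$, her utility in that round is $\min\{z_i,d_i\}$.
Utilities add up across rounds.
The \emph{level} of agent~$i$ is the total amount that she has received so far, divided by $w_i$.
Given $\alpha\in[0,1]$, let $\gamma=\alpha S/W$.

\begin{definition}[DMMF]
In a round with reported demands $d_1,\dots,d_n$, an allocation $(z_1,\dots,z_n)$ is \emph{feasible} if
\[
\sum_{i\in N}z_i\le S
\qquad\text{and}\qquad
\min\{d_i,\gamma w_i\}\le z_i\le d_i\quad\text{for all }i\in N.
\]
\emph{DMMF} selects the feasible allocation that maximizes the smallest resulting level, subject to that the second smallest, and so on.
\end{definition}

Since the feasible set is nonempty, compact, and convex, this allocation exists and is unique.

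\begin{definition}[Incentive ratio]
For a given $\alpha$, the \emph{incentive ratio} of DMMF is the smallest number $R$ such that in every instance, no agent can obtain more than $R$ times her truthful utility by changing her own reports.
Instances may have any number of agents and rounds, and their weights are either all equal or arbitrary, as specified.
\end{definition}

\begin{example}[\citealp{FreemanZaCo18}]
Consider three agents of equal weight, with $S=8$ and $\alpha=0$.
In three consecutive rounds, the agents in $\{1,2\}$, $\{1,3\}$, and $\{1,2\}$ have demand $8$, and the remaining agent has demand $0$.
Agent~$1$ receives $4+2+3=9$.
If she reports $0$ in the first round, she receives $0+4+6=10$.
\end{example}

From now on, agent~$1$ is the manipulator, and we scale the weights so that $w_1=1$.
We compare the \emph{truthful run} with the \emph{manipulated run}.
Let $a_i$ be the level of agent~$i$ in the truthful run.
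For $i\ne1$, let $b_i$ be her level in the manipulated run.
For the manipulator, let $b_1$ be her \emph{true utility} so far in the manipulated run, which is at most her level in that run.
The \emph{surplus} of agent~$i$ is $s_i=(b_i-a_i)^+$.
We abbreviate
\[
x=a_1,\qquad y=b_1,\qquad g=s_1.
\]
The manipulator's utilities in the two runs are $x$ and $y\le x+g$, so an upper bound of $R$ follows once we show that $g\le(R-1)x$.

\section{Elementary Moves}
\label{sec:moves}

We begin by describing how the surpluses can change in one round.
Let $z$ and $\hat z$ be the allocations in the truthful and manipulated runs, and let $d$ denote the true demands.
Define $\tilde z_1=\min\{\hat z_1,d_1\}$ and $\tilde z_i=\hat z_i$ for $i\ne1$.
Agent~$i$ is a \emph{gainer} if $\tilde z_i>z_i$ and a \emph{loser} if $\tilde z_i<z_i$; her gain or loss is $|\tilde z_i-z_i|$.

\begin{lemma}
\label{lem:exchange}
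Suppose that agent~$i$ is a gainer in some round. At the end of this round, the following hold.
\begin{enumerate}[label=(\alph*)]
\item The total gain is at most the total loss, and $z_i\ge\gamma w_i$.
\item Every loser $j\ne1$ satisfies $a_j\le a_i$ and $b_i\le b_j$.
\item If $z_1>\gamma$, then $x\le a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $z_i<\tilde z_i\le d_i$.
Since the demand of $i$ is not met in the truthful run, $z$ uses the whole supply and $z_i\ge\gamma w_i$.
As $\tilde z$ uses at most the whole supply, (a) follows.

For the other parts, note that moving a sufficiently small amount $\varepsilon$ from one agent to another agent of strictly lower level is a leximin improvement.
No such change can therefore be feasible in either run.

Let $j\ne1$ be a loser, so that $\min\{d_j,\gamma w_j\}\le\hat z_j<z_j\le d_j$.
In the truthful run, it is feasible to move $\varepsilon$ from $j$ to $i$, so $a_j\le a_i$.
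In the manipulated run, it is feasible to move $\varepsilon$ from $i$ to $j$, because $\hat z_i>z_i\ge\gamma w_i$.
Hence the level of $i$ in that run is at most $b_j$, and so is $b_i$.
This proves (b).
Finally, if $z_1>\gamma$ and $i\ne1$, it is feasible in the truthful run to move $\varepsilon$ from agent~$1$ to $i$, which gives (c).
\end{proof}

If there is only one round, the lemma implies truthfulness: were agent~$1$ a gainer, some loser $j$ would satisfy $0>b_j-a_j\ge b_1-a_1>0$.
With several rounds there is no contradiction, since $j$ may hold a surplus from the past.
We therefore keep track of the \emph{state} $(a_i,s_i)_{i\in N}$, whose entries are nonnegative and initially zero.
Primes indicate values after a move.

\begin{definition}[Moves]
\label{def:moves}
A \emph{move} is one of the following changes to the state, where $e>0$.
\begin{itemize}
\item A \emph{lift} of agent $i$ weakly increases $a_i$ and weakly decreases $s_i$.
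\item A \emph{transfer} of $e$ from agent $j\ne1$ to agent $i\ne j$ sets
\[
a_j'=a_j+e/w_j,\qquad s_j'=s_j-e/w_j,\qquad s_i'=s_i+e/w_i.
\]
It is allowed only if $a_j'\le a_i'$ and $s_j'\ge s_i'$.
\item A \emph{gift} of $e$ to agent $i\ne1$ sets
\[
x'=x+e,\qquad g'=(g-e)^+,\qquad s_i'=s_i+e/w_i.
\]
It is allowed only if $x'\le a_i$.
\item A \emph{guaranteed gift} of $e$ to agent $i\ne1$ makes the same changes as a gift and also sets $a_i'=a_i+e$.
It is allowed whenever $\alpha>0$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:moves}
The state at the end of a round arises from the state at its beginning by finitely many moves.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:exchange}(a), we can choose amounts $e_{ji}\ge0$ for losers $j$ and gainers $i$ such that $\sum_je_{ji}$ equals the gain of $i$ and $\sum_ie_{ji}$ is at most the loss of $j$.
Call the round \emph{protected} if agent~$1$ is a loser and $z_1\le\gamma$.
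Since a loser has $z_1>0$, this requires $\alpha>0$.
We update the vectors $a$ and $b$ in four steps.
\begin{enumerate}
\item For every agent $i$, add $\min\{z_i,\tilde z_i\}/w_i$ to both $a_i$ and $b_i$.
In a protected round, hold back $e_{1i}$ of this increase for each gainer $i$.
This is possible because $e_{1i}\le z_1\le\gamma\le z_i/w_i$.
\item If agent~$1$ is a loser, then for each gainer $i$, add $e_{1i}$ to $x$ and $e_{1i}/w_i$ to $b_i$.
At the same time, add any amount held back for $i$ to both $a_i$ and $b_i$.
\item For each loser $j\ne1$ and gainer $i$, add $e_{ji}/w_j$ to $a_j$ and $e_{ji}/w_i$ to $b_i$.
\item For each loser $j$, increase $a_j$ to its final value.
\end{enumerate}
Steps 1 and 4 consist of lifts.
After Step~2, or already after Step~1 if the round is not protected, $a_i$ is at its final value for each gainer $i$, and so is $b_j$ for each loser $j$.
All other entries are at most their final values.
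Thus, Lemma~\ref{lem:exchange} gives $a_j\le a_i$ and $b_i\le b_j$ throughout Step~3.
If the round is not protected, it also gives $x\le a_i$ throughout Step~2.

Split each operation in Steps 2 and 3 proportionally into an initial part during which $b_i<a_i$ and a remaining part; either may be empty.
The initial part leaves $s_i=0$, so it consists of lifts.
In the remaining part, $s_i$ grows by the full increase of $b_i-a_i$.
In Step~2, this part is a guaranteed gift if the round is protected, and a gift otherwise.
In Step~3, it ends with $b_j-a_j\ge b_i-a_i>0$.
Hence $s_j$ falls by the full increase of $a_j$ and remains at least $s_i$, which means that we have a transfer.
\end{proof}

It therefore suffices to bound $g$ in states that are reachable from the zero state by moves.
We record a first property of such states.

\begin{lemma}
\label{lem:total}
Every reachable state satisfies $\sum_{i\in N}w_is_i\le x$.
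\end{lemma}

\begin{proof}
No move decreases $x$, and lifts and transfers do not increase the sum.
A gift of either kind increases $x$ by $e$ and the sum by at most $e$.
\end{proof}

\section{Equal Weights}
\label{sec:equal}

Throughout this section, all weights are $1$.
We first show that without guarantees, the lower bound of \citet{FikiorisAgTa24} is tight.

\begin{theorem}
\label{thm:sqrt2}
For equal weights and $\alpha=0$, the incentive ratio of DMMF is at most $\sqrt2$.
\end{theorem}

The intuition is as follows.
In any given state, agent~$k$ can transfer at most $\min\{s_k,(x-a_k)^+\}$ to the manipulator.
An agent who has just received a gift can transfer nothing until $x$ has grown, and the manipulator can use this growth for gifts to a second agent, then to a third, and so on.
We account for such chains by scoring ordered lists of agents with geometrically decreasing coefficients.

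Let $v=\sqrt2-1$ and $\rho=1-v=2-\sqrt2$. These constants satisfy
\begin{equation}
\label{eq:constants}
\rho/v=\sqrt2,\qquad \sqrt2\rho<1,\qquad \rho^2<v,\qquad v\sum_{t=1}^m\rho^{t-1}=1-\rho^m.
\end{equation}
The \emph{score} of agent $k\ne1$ is
\[
\sigma_k=s_k+v\cdot\min\{s_k,(x-a_k)^+\},
\]
so $s_k\le\sigma_k\le\sqrt2s_k$.
A \emph{list} is a sequence $L=(k_1,\dots,k_m)$ of $m\ge0$ distinct agents other than agent~$1$.
For each list, define
\[
H(L)=\sum_{t=1}^m\rho^{t-1}\sigma_{k_t},\qquad
F(L)=H(L)+\rho^m\sum_{i\in N\setminus L}s_i,\qquad
G(L)=H(L)+\frac{\rho^m}{v}\,g.
\]
Note that the sum in $F(L)$ includes agent~$1$.

\begin{lemma}
\label{lem:lists}
If $\alpha=0$, then $F(L)\le x$ and $G(L)\le x$ for every list $L$ in every reachable state.
\end{lemma}

\begin{proof}
The inequalities hold in the zero state.
Suppose that all of them hold before a move, and consider a list $L=(k_1,\dots,k_m)$.

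\underline{Case 1}: The move is a lift.
A lift of an agent other than agent~$1$ increases no term.
A lift that increases $x$ by $e$ increases each score by at most $ve$.
By \eqref{eq:constants}, it increases $F(L)$ and $G(L)$ by at most $(1-\rho^m)e\le e$.

\underline{Case 2}: The move is a gift of $e$ to $i$.
Since $x<x'\le a_i$, we have $\sigma_i=s_i$ both before and after the move.
Every other score grows by at most $ve$, and $g$ does not grow.
If $i\notin L$, then $F(L)$ and $G(L)$ grow by at most $(1-\rho^m)e+\rho^me=e$, as needed.

Suppose now that $i=k_p$, and let $L^-=(k_1,\dots,k_{p-1})$.
We have just shown that $F'(L^-)\le x'$.
As $\sigma_i'=s_i'$ and $\sqrt2\rho<1$,
\[
H'(L)\le H'(L^-)+\rho^{p-1}\sum_{t=p}^ms'_{k_t}.
\]
This implies $F'(L)\le F'(L^-)\le x'$.
If $p<m$, then $\rho^m/v\le\rho^{p+1}/v\le\rho^{p-1}$, so it also implies $G'(L)\le F'(L^-)\le x'$.
If $p=m$, then $G(L)$ grows by at most $(1-\rho^{m-1})e+\rho^{m-1}e=e$.

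\underline{Case 3}: The move is a transfer of $e$ from $j$ to $i\ne1$.
From $a_j'\le a_i'$ and $s_j'\ge s_i'$, we get
\[
\sigma_j'-\sigma_i'\ge s_j'-s_i'\ge0.
\]
Hence, if $i$ precedes $j$ in $L$, swapping them decreases neither $F'(L)$ nor $G'(L)$.
The same is true of replacing $i$ by $j$ when $i\in L$ and $j\notin L$.
We may thus assume that $i\notin L$ or that $j$ precedes $i$ in $L$.
We show that neither $F(L)$ nor $G(L)$ grows.

The move decreases $s_j$ by $e$ and $\sigma_j$ by at least $e$, while it increases $s_i$ by $e$ and $\sigma_i$ by at most $\sqrt2e$.
If $i\notin L$, no term of $G(L)$ grows.
In $F(L)$, the term of $i$ grows by $\rho^me$ and the term of $j$ falls by at least as much.
If $j=k_p$ precedes $i$, the term of $j$ falls by at least $\rho^{p-1}e$, and the term of $i$ grows by at most $\sqrt2\rho^pe<\rho^{p-1}e$.

\underline{Case 4}: The move is a transfer of $e$ from $j$ to agent~$1$.
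Since $1\notin L$, the quantity $F(L)$ does not grow, exactly as in Case~3.
For $G(L)$, we may assume that $j\in L$.
Indeed, if $j\notin L$, appending $j$ changes $G'(L)$ by
\[
\rho^m\Bigl(\sigma_j'+\frac{\rho-1}{v}\,g'\Bigr)=\rho^m(\sigma_j'-g')\ge0.
\]
Because $a_j'\le x$, both $s_j$ and $(x-a_j)^+$ fall by $e$, so $\sigma_j$ falls by $\sqrt2e$.
Consequently, $H(L)$ falls by at least $\sqrt2\rho^{m-1}e=\rho^me/v$, which offsets the growth of the last term of $G(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt2}]
For the empty list, $G(L)\le x$ states that $g\le(\sqrt2-1)x$.
The theorem now follows from Lemmas~\ref{lem:moves} and \ref{lem:lists}.
\end{proof}

When $\alpha>0$, Case~2 is no longer the only way to create surplus: a guaranteed gift may go to an agent far below the manipulator.
Nevertheless, the ratio rises only slightly.

\begin{theorem}
\label{thm:10-7}
For equal weights and every $\alpha\in[0,1]$, the incentive ratio of DMMF is at most $10/7$.
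\end{theorem}

\begin{proof}
We first claim that $s_k\le a_k$ for every $k\ne1$ in every reachable state.
By induction, only moves that increase $s_k$ need to be checked.
After a transfer from $j$, we have $s_k'\le s_j'\le s_j\le a_j\le a_k'$.
After a gift, Lemma~\ref{lem:total} gives $s_k'\le x'\le a_k'$.
A guaranteed gift increases $s_k$ and $a_k$ equally.
This proves the claim.
Writing $\bar a_k=\min\{a_k,x\}$ and applying Lemma~\ref{lem:total} again, we obtain $s_k\le\bar a_k$.

Next, we show by induction that
\begin{equation}
\label{eq:pair}
D_k:=3s_k-\bar a_k+4g\le2x\qquad\text{for all }k\ne1.
\end{equation}
As $\bar a_k$ and $x$ never decrease, we only need to consider moves that increase $s_k$ or $g$.
\begin{itemize}
\item A gift of $e$ to $k$, of either kind, increases each of $s_k$, $\bar a_k$, and $x$ by exactly $e$, and does not increase $g$.
Thus, $D_k$ grows by at most $2e$.
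\item After a transfer from $j$ to $k$, we have $D_k'\le D_j'\le D_j\le2x$.
\item A transfer of $e$ from $k$ to agent~$1$ ends with $a_k'\le x$, so it changes $D_k$ by $-3e-e+4e=0$.
\item After a transfer from $j\ne k$ to agent~$1$, we have $g'\le s_j'$.
Together with $s_k'\le\bar a_k'$ and Lemma~\ref{lem:total}, this yields $D_k'\le2(s_k'+s_j'+g')\le2x$.
\end{itemize}

Finally, $g$ grows only in a transfer from some agent $j$ to agent~$1$.
Immediately afterwards, $g\le s_j$, so \eqref{eq:pair} gives $7g\le3s_j+4g\le2x+\bar a_j\le3x$.
Since $x$ never decreases, $g\le3x/7$ holds at all times.
\end{proof}

\section{Arbitrary Weights}
\label{sec:weighted}

We now allow arbitrary weights.
Fix a sequence of moves starting at the zero state.
If it ends with $x=0$, then $g=0$ by Lemma~\ref{lem:total}.
Otherwise, we scale all amounts so that it ends with $x=1$.

In each state of the sequence, the \emph{room} of agent~$i$ is $r_i=(1-a_i)^+$; in particular, $r_1=1-x$.
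The \emph{floor} $c$ is the minimum of $g$ over the current state and all later states.
It represents the part of her surplus that the manipulator never gives up.
The floor starts at $0$, never decreases, never exceeds $g$, and equals $g$ at the end.
We will use two further facts, both immediate from the definitions.
\begin{enumerate}[label=(F\arabic*)]
\item The floor can change only in a transfer to agent~$1$, and if it does, then $c=g<c'\le g'$.
\item In a transfer of $e$ from $j$ to $i$, we have $r_j'\ge r_i$.
If $i=1$ or $r_i>0$, then also $r_j=r_j'+e/w_j$.
\end{enumerate}

We start with the bound for general $\alpha$, whose proof is shorter.
An agent who helps to raise the floor to $c$ must keep a surplus of at least $c$ herself, and she loses room in the process.
Our potential function therefore discounts this part of her surplus by her room.

\begin{theorem}
\label{thm:sqrt3}
For arbitrary weights and every $\alpha\in[0,1]$, the incentive ratio of DMMF is at most $\sqrt3$.
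\end{theorem}

\begin{proof}
For $r\in[0,1]$ and $s\ge0$, let $\chi_c(r,s)=r\min\{s,c\}+(s-c)^+$.
This function is nondecreasing in $r$ and nonincreasing in $c$.
Its slope in $s$ is $r$ below $c$ and $1$ above $c$.
We claim that no move increases
\[
\Theta=r_1+g+\frac{c^2}{2}+\sum_{k\ne1}w_k\,\chi_c(r_k,s_k).
\]
A lift increases no term.
A gift of $e$, of either kind, decreases $r_1$ by $e$, increases the recipient's term by at most $e$, and increases nothing else.

Consider a transfer of $e$ from $j$ to $i\ne1$.
If $s_j'\ge c$, the term of $j$ falls by at least $e$, and the term of $i$ grows by at most $e$.
Otherwise $s_i'\le s_j'<c$, so the term of $i$ grows by $r_ie$, and the term of $j$ falls by at least $r_j'e\ge r_ie$.

Lastly, consider a transfer of $e$ from $j$ to agent~$1$.
By (F1), we have $c'-c\le e$, so $g+c^2/2$ grows by at most $(1+c')e$.
Replacing $c$ by $c'$ does not increase any term of the sum.
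After this replacement, the term of $j$ falls by exactly $(1+c')e$, by (F2) and because $s_j'\ge g'\ge c'$.

Since $\Theta=1$ initially, the final state satisfies $g+g^2/2\le1$, that is, $g\le\sqrt3-1$.
\end{proof}

Without guarantees, the recipient of a gift has no more room than the manipulator, so late gifts are worth less than early ones.
This leads to a better bound.

\begin{theorem}
\label{thm:golden}
For arbitrary weights and $\alpha=0$, the incentive ratio of DMMF is at most $\varphi=(1+\sqrt5)/2$.
\end{theorem}

For the proof, we put a price $p(h)$ on raising the manipulator's surplus at height $h$, and we value every other agent by what she could deliver at these prices.
We use one potential function while the floor is low and switch to another afterwards.

In the rest of this section, let $v=1/\varphi$, $\mu=v^2=1-v$, and $\theta=\mu/(1+\mu)$.
Define
\[
p(h)=h^\mu,\qquad P(h)=\int_0^hp,\qquad \beta(r)=v^{1+\mu}r^\mu,\qquad B(r)=\int_0^r\beta=P(vr),
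\]
and, for $c,r,s\ge0$,
\[
\psi_c(r,s)=\max_{h\ge c}\;p(h)\cdot\min\{r,(s-h)^+\}.
\]
The function $\psi_c(r,s)$ is nondecreasing in $r$ and $s$ and nonincreasing in $c$.
It vanishes if $r=0$ or $s\le c$.
The following lemma bounds its value and its rate of change.

\begin{lemma}
\label{lem:psi}
For all $c,r,s,\delta\ge0$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\psi_c(r,s)\le\beta(r)s$.
\item If $s\ge c$, then $\psi_c(r+\delta,s+\delta)-\psi_c(r,s)\ge\delta\cdot p(\max\{c,\theta s\})$.
\item If $\delta\le s$, then $\psi_c(r,s)-\psi_c(r,s-\delta)\le\delta\cdot p(\max\{c,\min\{\theta s,\mu r\}\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u>0$, the function $h\mapsto h^\mu u/(u+h)$ is maximized at $h=\mu u/(1-\mu)=vu$.
Since $1/(1+v)=v$, its maximum is $\beta(u)$.
Hence, whenever $u=\min\{r,s-h\}$ is positive, we have $p(h)u\le\beta(u)(u+h)\le\beta(r)s$.
This proves (a).

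Next, $h^\mu r$ is nondecreasing in $h$, while $h^\mu(s-h)$ increases on $[0,\theta s]$ and decreases on $[\theta s,s]$.
It follows that for $s\ge c$,
\[
\psi_c(r,s)=p(h^*)(s-h^*),\qquad\text{where }h^*=\max\{c,\;\theta s,\;s-r\}.
\]
Using the same $h^*$ in the definition of $\psi_c(r+\delta,s+\delta)$ gives the value $p(h^*)(s-h^*+\delta)$, which proves (b).

For (c), we may assume that $r>0$.
The function $s\mapsto\psi_c(r,s)$ is continuous and piecewise differentiable, with derivative $0$ for $s<c$.
For $s>c$, there are three possibilities.
\begin{itemize}
\item Where $h^*=c$, the derivative is $p(c)$.
\item Where $h^*=\theta s$, the derivative is $(1+\mu)(1-\theta)p(\theta s)=p(\theta s)$.
Here $s\le(1+\mu)r$, so $\theta s\le\mu r$.
\item Where $h^*=s-r$, we have $s\ge(1+\mu)r$, so $\mu r\le\theta s\le s-r$.
The derivative is $\mu r(s-r)^{\mu-1}\le p(\mu r)$.
\end{itemize}
In all cases, the derivative is at most $p(\max\{c,\min\{\theta s,\mu r\}\})$.
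This bound is nondecreasing in $s$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:golden}]
Define
\begin{align*}
\Phi&=B(r_1)+\beta(r_1)\,g+\sum_{k\ne1}w_k\,\beta(r_k)\,s_k,\\
\Psi&=B(r_1)+\bigl[P(c)+p(c)(g-c)\bigr]+\sum_{k\ne1}w_k\,\psi_c(r_k,s_k).
\end{align*}
No move increases $\Phi$.
For lifts this is clear.
A transfer of $e$ from $j$ to $i$ adds $\beta(r_i)e$ to the term of $i$ and removes at least $\beta(r_j')e\ge\beta(r_i)e$ from the term of $j$.
A gift of $e$ to $i$ adds $\beta(r_i)e\le\beta(r_1')e\le B(r_1)-B(r_1')$ to the term of $i$ and increases no other term.
Hence $\Phi\le B(1)=P(v)$ in every state.

The quantity $p(c)-\beta(r_1)$ is negative at the start, nonnegative at the end, and never decreases.
Any move can be split proportionally into two moves of the same kind.
As $g$ is monotone within a move, this leaves the floors of the existing states unchanged, and $c$ and $r_1$ in the new state depend continuously on the splitting point.
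We may thus assume that $p(c)=\beta(r_1)$ in some state.
In that state, the bracket in $\Psi$ is at most $p(c)g=\beta(r_1)g$, so Lemma~\ref{lem:psi}(a) gives $\Psi\le\Phi\le P(v)$.

From this state on, we have $p(c)\ge\beta(r_1)$.
We show that no later move increases $\Psi$.
A lift increases no term, which leaves three cases.

\underline{Case 1}: The move is a transfer of $e$ from $j$ to $i\ne1$.
If $r_i=0$ or $s_i'\le c$, the term of $i$ stays at zero and no term grows.
Otherwise, $s_j'\ge s_i'>c$.
By (F2) and Lemma~\ref{lem:psi}(b), the term of $j$ falls by at least $e\cdot p(\max\{c,\theta s_j'\})$.
By Lemma~\ref{lem:psi}(c), the term of $i$ grows by at most $e\cdot p(\max\{c,\theta s_i'\})$, which is no larger.

\underline{Case 2}: The move is a transfer of $e$ from $j$ to agent~$1$.
If $c'=c$, the bracket grows by $p(c')e$.
Otherwise $c=g$ by (F1), and the bracket grows by
\[
P(c')-P(g)+p(c')(g'-c')\le p(c')e.
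\]
Replacing $c$ by $c'$ does not increase any term of the sum.
After this replacement, the term of $j$ falls by at least $p(c')e$, by (F2) and Lemma~\ref{lem:psi}(b), which applies since $s_j'\ge g'\ge c'$.

\underline{Case 3}: The move is a gift of $e$ to $i$.
Since $r_1\ge e>0$ and $p(c)\ge\beta(r_1)$, we have $g'\ge c>0$, and therefore $g'=g-e$.
The bracket thus falls by $p(c)e$, and $B(r_1)$ falls by at least $\beta(r_1')e$.
Note that $r_i\le r_1'$ and that $p(\mu r)=\varphi^{v}\beta(r)\le2\beta(r)$ for all $r$.
By Lemma~\ref{lem:psi}(c), the term of $i$ grows by at most
\[
e\cdot\max\{p(c),\,2\beta(r_1')\}\le e\cdot\bigl(p(c)+\beta(r_1')\bigr),
\]
where we use $\beta(r_1')\le p(c)$.

In the final state $c=g$, so $P(g)\le\Psi\le P(v)$.
We conclude that $g\le v=\varphi-1$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

\citet{FikiorisAgTa24} proved that for equal weights and every $\alpha\in[0,1]$, the incentive ratio of DMMF is at least $\sqrt2$.
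This matches Theorem~\ref{thm:sqrt2}.
We now match the other three upper bounds.

Unspecified demands are zero, and agent~$1$ reports truthfully unless we say that she \emph{hides}, meaning that she reports $0$.
We use three building blocks.
\begin{itemize}
\item To \emph{raise} an agent, we insert rounds in which only she has a positive demand.
This adds any desired amount to her level in both runs.
\item A \emph{duel} of length $e$ with agent~$k$ consists of $e/S$ rounds in which agents $1$ and $k$ both demand $S$.
In its \emph{ideal outcome}, which is the outcome for $\alpha=0$, the amount $e$ goes to the agent of lower level until the two levels meet, after which they rise together.
If agent~$1$ hides, $k$ receives everything.
\item A \emph{recovery} applies when $y<x$.
We raise a new agent of weight $1$ to level $(x+y)/2$ and hold a duel of length $(x-y)/2$ with her.
In the ideal outcome, she receives everything in the truthful run, and agent~$1$ receives everything in the manipulated run.
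This halves $x-y$ without changing $x$.
We repeat until $x-y\le\eta$, for a prescribed rational $\eta\in(0,1)$.
\end{itemize}

All duel lengths will be rational, and we choose $S$ to divide each of them.
We may then calculate with ideal outcomes even when $\alpha>0$, provided that we let $W\to\infty$ while keeping $S$ and the duels fixed.
Indeed, in a duel round that starts at levels $\ell_1$ and $\ell_k$ and in which agent~$1$ does not hide, she receives the median of
\[
\gamma,\qquad\frac{S+w_k(\ell_k-\ell_1)}{1+w_k},\qquad S-\gamma w_k,
\]
and $k$ receives the rest.
This is continuous in the levels and in $\gamma=\alpha S/W$, and the number of duel rounds is fixed.

Our first construction gives gifts of geometrically decreasing size to agents of small weight, and then collects from these agents in reverse order.

\begin{theorem}
\label{thm:lower-golden}
For arbitrary weights and every $\alpha\in[0,1]$, the incentive ratio of DMMF is at least $\varphi$.
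\end{theorem}

\begin{proof}
Fix a rational $v\in(0,1/\varphi)$, and let $\omega=(1-v-v^2)/v>0$ and $q=v/(v+\omega)<1$.
Then
\[
\omega q=v(1-q)\qquad\text{and}\qquad(1-q)/\omega=v+q.
\]
Take agents $k_1,\dots,k_m$ of weight $\omega$.
We let $W\to\infty$ by adding a heavy agent with no demand.

For $j=1,\dots,m$, raise $k_j$ to level $1-q^j$ and hold a duel of length $q^{j-1}-q^j$ with her, in which agent~$1$ hides.
In the truthful run, agent~$1$ receives everything and reaches $x=1-q^j$.
Hence
\[
a_{k_j}=1-q^j,\qquad b_{k_j}=1-q^j+q^{j-1}(v+q)=1+vq^{j-1}.
\]
Raise agent~$1$ by $q^m$ and perform a recovery, so that $x=1$ and $1-\eta\le y\le1$.

Now, for $j=m,\dots,1$, hold a duel of length $\omega q^j=v(q^{j-1}-q^j)$ with $k_j$.
In the truthful run, $k_j$ receives everything, which brings her to level $1$.
In the manipulated run, agent~$1$ receives everything, since this brings her to level at most $1+v(q^{j-1}-q^m)\le b_{k_j}$.
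We end with $x=1$ and $y\ge1-\eta+v(1-q^m)$.
Letting $m\to\infty$, $\eta\to0$, and then $v\to1/\varphi$ completes the proof.
\end{proof}

The remaining two constructions use guaranteed gifts.
The manipulator gives up her guaranteed share, while other agents absorb enough of the supply to keep the recipient's level low.

\begin{theorem}
\label{thm:lower-10-7}
For equal weights and every $\alpha\in[1/3,1]$, the incentive ratio of DMMF is at least $10/7$.
\end{theorem}

\begin{proof}
Besides agents $1$, $2$, $3$ and those needed for one recovery, take $M$ \emph{filler} agents.
We let $M\to\infty$, so that $W=n\to\infty$ and $M/n\to1$.

First, hold a duel of length $10$ with agent~$2$, in which agent~$1$ hides.
This gives $(x,y)=(5,0)$ and $(a_2,b_2)=(5,10)$.

Next, play $K=\lceil2n/(\alpha S)\rceil$ identical rounds.
Agent~$1$ has demand $2/K\le\gamma$ and hides, agent~$3$ demands $S$, and each filler demands $(S-(8+\eta)/K)/M$.
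The total demand of a filler over these rounds tends to $2/\alpha\le6$.
For large $M$, her demand per round therefore lies between $0$ and $(6+\eta)/K$, and moreover $(6+\eta)/K\ge\gamma$.
In the truthful run, agent~$1$ must receive exactly $2/K$ per round.
Meeting all demands of the fillers leaves $(6+\eta)/K$ for agent~$3$ and keeps every filler at or below her level, so this is the leximin choice in each round.
In the manipulated run, agent~$3$ likewise receives $(8+\eta)/K$ per round.
We arrive at $(x,y)=(7,0)$ and $(a_3,b_3)=(6+\eta,8+\eta)$.

After a recovery, we have $7-\eta\le y\le7$.
Finally, hold a duel of length $1-\eta$ with agent~$3$, followed by a duel of length $2$ with agent~$2$.
In the truthful run, the two opponents receive everything and reach level $7$.
In the manipulated run, agent~$1$ receives everything, since she reaches level at most $8$ in the first duel and at most $10$ in the second.
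Thus $x=7$ and $y\ge10-2\eta$, and we let $\eta\to0$.
\end{proof}

\begin{theorem}
\label{thm:lower-sqrt3}
For arbitrary weights and $\alpha=1$, the incentive ratio of DMMF is at least $\sqrt3$.
\end{theorem}

\begin{proof}
Fix a rational $v\in(0,\sqrt3-1)$.
For $m\ge2$, let $\omega=v/m$ and $\Delta_j=\omega(1+j\omega)$ for $j=1,\dots,m$.
As $m\to\infty$, the sum $\sum_j\Delta_j$ tends to $v+v^2/2<1$.
Take $m$ large enough that $\sum_j\Delta_j<1$ and every $\Delta_j<1/2$.

Besides agent~$1$ and those needed for one recovery, take agents $k_1,\dots,k_m$ of weight $\omega$ and fillers $f_1,\dots,f_m$.
Let $O_j\ge1+2\omega$ be the total weight of all agents other than $f_1,\dots,f_j$.
Choose the weights of the fillers in the order $j=m,\dots,1$ so that $w_{f_j}\ge O_j$.
By increasing $w_{f_1}$, we let $W\to\infty$ through integers.
We also take $S$ to divide every $\Delta_j$, so that $\Delta_j/\gamma=\Delta_jW/S$ is an integer.

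For $j=1,\dots,m$, play $\Delta_j/\gamma$ identical rounds.
Agent~$1$ has demand $\gamma$ and hides, each filler $f_i$ with $i<j$ demands $\gamma w_{f_i}$, agent $k_j$ demands $S$, and $f_j$ demands
\[
\gamma\,(w_{f_j}+O_j-1-2\omega)\le2\gamma w_{f_j}.
\]
The guarantee forces the mechanism to meet the reported demands of agent~$1$ and of $f_1,\dots,f_{j-1}$.
Since $S=\gamma W$, meeting the demand of $f_j$ as well leaves $2\gamma\omega$ for $k_j$ in the truthful run, and $2\gamma\omega+\gamma$ in the manipulated run.
Both $f_j$ and $k_j$ start at level $0$, and this allocation keeps $f_j$ at or below $k_j$, so it is the leximin choice in each round.
We obtain
\[
a_{k_j}=2\Delta_j,\qquad b_{k_j}=2\Delta_j+\Delta_j/\omega\ge1+j\omega.
\]

At this point $x=\sum_j\Delta_j<1$.
Raise agent~$1$ to $x=1$ and perform a recovery, so that $1-\eta\le y\le1$.
For $j=1,\dots,m$, hold a duel of length $\omega(1-2\Delta_j)$ with $k_j$.
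In the truthful run, $k_j$ receives everything and reaches level $1$.
In the manipulated run, agent~$1$ receives everything, as her level stays at most $1+j\omega$.
We end with $x=1$ and $y\ge1-\eta+v-2\omega$.
The result follows by letting $m\to\infty$, $\eta\to0$, and then $v\to\sqrt3-1$.
\end{proof}

We remark that the bound of $2$ by \citet{FikiorisAgTa24} also applies to the total utility of a coalition, and for coalitions it cannot be improved.
Let $\alpha=0$, and suppose that $m$ colluding agents of equal weight compete only with each other for a total supply of $m$.
Each receives $1$ when all are truthful.
If all but one of them hide and then perform recoveries, their total utility comes arbitrarily close to $2m-1$.

\section{Conclusion and Future Work}

We have determined how much a single agent can gain by manipulating dynamic max-min fairness.
Without guarantees, the incentive ratio is $\sqrt2$ for equal weights and $\varphi$ for arbitrary weights.
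In the worst case over all guarantees, it is $10/7$ and $\sqrt3$, respectively.
All four upper bounds rest on the same decomposition of a manipulation into moves.

Our results do not give the ratio for every individual value of $\alpha$.
For equal weights and $0<\alpha<1/3$, it lies in $[\sqrt2,10/7]$, and for arbitrary weights and $0<\alpha<1$, it lies in $[\varphi,\sqrt3]$.
Since our lower bounds use many agents, it would also be interesting to find the ratio for each fixed $n$.
Finally, Sections~\ref{sec:equal} and \ref{sec:weighted} depend on the mechanism only through Lemma~\ref{lem:moves}.
One may therefore ask which other repeated leximin rules admit such a decomposition, and what replaces it when the resource in each round is a public good.

\end{document}
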